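\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\hM}{\widehat{\mathbb{M}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
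\newcommand{\sG}{\mathsf{G}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\bigboxplus}{\mathop{\mbox{\Large$\boxplus$}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Extended metric measure spaces]{The semigroup of extended metric
measure spaces: primes, Wiener spaces and Poisson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Give the product of two metric measure spaces the sum of the metrics and
the product of the measures. Evans and Molchanov proved that every space
then factors uniquely into primes and that only the one-point space is
infinitely divisible. We determine the structure of extended metric
measure spaces, in which distances may be infinite, assuming only that
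the observable diameter is finite. Every such space is the product of
countably many primes, a Wiener space and a Poisson space, and all of
these factors are unique. The last two are the path spaces, with the
total variation distance, of a continuous process and a pure jump process
with independent increments. The semigroup is cancellative and roots in
it are unique.

We deduce a L\'evy--Khintchine theorem for Gromov's compactification of
the space of metric measure spaces: every convolution semigroup of
pyramids with finite observable diameter comes from a L\'evy process.

One ingredient is a sharp, dimension-free inequality for Gaussian
measure. It says that a function whose gradient is close to a convex set
is at least as close to a function whose gradient lies in that set.
\end{abstract}

\maketitle

\section{Introduction}

A connected finite graph can be written in exactly one way as a Cartesian
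product of graphs that admit no further factorization \cite{Sab}.
Distances in a Cartesian product are sums of distances in the factors, so
this is really a statement about metric spaces, and Tardif \cite{Tardif}
proved the uniqueness for all finite products of irreducible metric
spaces. When squares of distances are added instead, the model result is
de Rham's theorem on Riemannian manifolds \cite{dR}. It was extended to
geodesic spaces of finite dimension in \cite{FL} and recently to all
proper metric spaces by Lytchak \cite{Lyt}. See \cite{Lyt,Ish} for the
present state of Ulam's related question whether spaces with isometric
squares are isometric. Beyond proper spaces a new difficulty arises: there
need not be any irreducible factors at all (see the discussion in
\cite{Lyt}).

Evans and Molchanov \cite{EM} took up the problem for the set $\bM$ of
complete separable metric spaces carrying a probability measure of full
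support. Their operation $\boxplus$ adds the metrics and multiplies the
measures. They showed that each element of $\bM$ is a unique finite or
countable product of primes, and that no nontrivial element is infinitely
divisible. Thus nothing in $\bM$ plays the part that the normal and
Poisson laws play for convolution. In \cite{EM} a L\'evy--It\^o
description appears only for \emph{random} elements of $\bM$, and it has
no Gaussian term.

The missing objects do exist, but they are not separable. Equip the paths
of a Brownian motion on $[0,1]$ with the distance given by the total
variation of their difference. Two independent paths are infinitely far
apart, yet there are plenty of Lipschitz functions, and they have bounded
variances. Cutting the time interval into $n$ equal pieces exhibits this
space as an $n$-th $\boxplus$-power. Any other L\'evy process can be used
in the same way. \emph{Extended} metric measure spaces of this kind are
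the usual setting of infinite-dimensional metric analysis
\cite{Wea,AES}. They also represent the points, called \emph{pyramids},
of Gromov's compactification of $\bM$; see \cite{Gro,Shi} for pyramids and
Gigli, Suzuki and Vincini \cite{GSV} for the representation.
Decompositions of pyramids into direct sums, which are weighted disjoint
unions, are studied in \cite{Miy}. We know of no earlier structure theory
for products.

Let $\hM$ be the set of extended metric measure spaces with finite
observable diameter. The condition means that the $1$-Lipschitz functions,
once centered, form a tight family, and it holds for every element of
$\bM$. Our main result, Theorem~\ref{T:main}, is that every $\cX\in\hM$
has a unique decomposition
\begin{equation}\label{E:main}
\cX=\Bigl(\bigboxplus_k \cY_k\Bigr)\boxplus\cW\boxplus\cN .
\end{equation}
Here the $\cY_k$ are prime, $\cW$ is the path space of a continuous
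Gaussian process with independent increments, and $\cN$ is the path space
of a pure jump process with independent increments. The processes take
values in $\bR^\bN$ with the supremum distance. So the construction in the
previous paragraph is the \emph{only} way in which factorization into
primes can fail. For $\cX\in\bM$ the last two factors are trivial and we
recover the theorem of \cite{EM}.

The paper is arranged as follows.

In Section~\ref{S:observables} we describe a space by its set of
$1$-Lipschitz functions, in the spirit of Weaver's measurable metrics
\cite{Wea}. We show that a function on a product is $1$-Lipschitz as soon
as almost all of its sections are.

In Section~\ref{S:refinement} we prove that any two decompositions have a
common refinement. The geometric input is the equality of opposite sides
of a metric rectangle, which also underlies \cite{Tardif}. The new
difficulty is that Lipschitz functions are only defined almost everywhere,
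while the pairs of points at finite distance may form a null set.

In Section~\ref{S:additive} we show that the factors of a space form a
measure algebra. Here we use an idea from Tsirelson's theory of noises
\cite{Tsi04,Tsi14}, which continues work of Feldman \cite{Fel}: a
continuous product of probability spaces whose spectral sets are finite is
generated by its additive functionals.

That idea identifies the measure on the nonatomic part, but not the
metric. The metric is identified in Section~\ref{S:continuous}, where we
prove that the additive Lipschitz functions generate all Lipschitz
functions. The first step is a relative of the Rademacher theorems on
Wiener space \cite{ES} and on configuration spaces \cite{RS}.

Section~\ref{S:arithmetic} contains the main theorem. There we also prove
cancellation and the uniqueness of roots, which answers Ulam's question
for $(\hM,\boxplus)$, and we exhibit stable spaces of every index in
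$(0,2]$.

In Section~\ref{S:pyramids} we classify the convolution semigroups of
pyramids with finite observable diameter.

Finally, Section~\ref{S:gaussian} contains the inequality for Gaussian
measure that is used in Section~\ref{S:continuous}.

\section{Observables and products}\label{S:observables}

All probability spaces are standard, and functions and $\sigma$-fields are
taken modulo null sets. A $1$-Lipschitz map is called \emph{short}.
Outside Section~\ref{S:gaussian}, $\bR^m$ carries the supremum norm.

\begin{definition}
A \emph{class} on a probability space $(X,\mu)$ is a nonempty set $\sK$
of real measurable functions that is closed under convergence in
probability and contains $\psi(f_1,\dots,f_m)$ whenever
$f_1,\dots,f_m\in\sK$ and $\psi:\bR^m\to\bR$ is short. An \emph{extended
metric measure space} is a triple $\cX=(X,\mu,\sL)$ in which $\sL$ is a
class that generates the $\sigma$-field. The members of $\sL$ are the
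\emph{observables}. We identify two spaces if an isomorphism of their
probability spaces matches their observables.
\end{definition}

A class is a convex symmetric lattice that contains the constants, and its
bounded members are dense in it. The smallest class containing a set $S$
is written $[S]$. It is the closure of the set of short functions of
finitely many members of $S$.

By separability, every class has the form $\sK=[f_1,f_2,\dots]$. Put
\[
r_\sK(x,x'):=\sup_j|f_j(x)-f_j(x')|\in[0,\infty].
\]
So an extended space can be pictured as a probability measure on $\bR^\bN$
with the supremum distance. An element of $\bM$ becomes an extended space
when $\sL$ is the set of short functions, and $r_\sL$ is then its metric.

Call a pair $(\xi,\xi')$ of random points of $X$ \emph{admissible} if each
has a law that is absolutely continuous with respect to $\mu$. Their joint
law is arbitrary. The next lemma implies that $r_\sK(\xi,\xi')$ does not
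depend on the choice of the $f_j$, up to null events.

\begin{lemma}\label{L:duality}
A measurable function $F$ belongs to $\sK$ if and only if
$|F(\xi)-F(\xi')|\le r_\sK(\xi,\xi')$ almost surely for every admissible
pair.
\end{lemma}

\begin{proof}
The inequality holds for short functions of $f_1,\dots,f_m$ and passes to
almost everywhere limits. For the converse we may truncate and assume that
$F$ is bounded. If $F\notin\sK$, the Hahn--Banach theorem gives
$h\in L^\infty$ with
\[
\int hF\,d\mu>c:=\sup\Bigl\{\int hG\,d\mu:G\in\sK\cap L^1\Bigr\}.
\]
As $\sK$ contains the constants, $h$ has mean zero, and we may normalize
it so that $h_+$ and $h_-$ are probability densities. Give $X$ a Polish
topology in which all the $f_j$ are continuous, and let
$r_m(x,x'):=m\wedge\max_{j\le m}|f_j(x)-f_j(x')|$. By
Kantorovich--Rubinstein duality there is a coupling $\pi_m$ of $h_+\mu$
and $h_-\mu$ with $\int r_m\,d\pi_m\le c$. A weak limit point $\pi$
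satisfies $\int r_m\,d\pi\le c$ for all $m$, so $\int r_\sK\,d\pi\le c$.
The hypothesis, applied to a pair with law $\pi$, gives
$\int hF\,d\mu\le c$. This is a contradiction.
\end{proof}

For classes $\sK$ on $X$ and $\sK'$ on $Y$, define a class on the product
probability space by
\[
\sK\boxplus\sK':=[\,f(x)+g(y):f\in\sK,\ g\in\sK'\,].
\]
If $\sK=[f_j]$ and $\sK'=[g_k]$, then the functions $f_j\pm g_k$ generate
this class, and so its distance is $r_\sK+r_{\sK'}$. This defines
$\cX\boxplus\cY$ and extends the operation of \cite{EM}. A countable
product carries the class generated by the finite subproducts.

\begin{lemma}\label{L:sections}
A measurable function $F$ on $X\times Y$ belongs to $\sK\boxplus\sK'$ if
and only if $F(\cdot,y)\in\sK$ for almost every $y$ and
$F(x,\cdot)\in\sK'$ for almost every $x$. The same holds for any finite
number of factors.
\end{lemma}

\begin{proof}
Necessity follows from Fubini's theorem. For sufficiency we may assume
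that $F$ is bounded. Let $g_1,g_2,\dots$ be bounded and dense in $\sK'$.
Fix $m$, put $g:=(g_1,\dots,g_m)$, and let $S$ be the compact support of
the law of $g$. The class $[g_1,\dots,g_m]$ is identified with the short
functions on $S$. Let $R$ be the nearest point projection of $L^2(Y)$ onto
this closed convex set.

As is familiar from isotonic regression, $R$ preserves order. Indeed, let
$a\le b$ and $w:=(Ra-Rb)_+$. Testing the two variational inequalities with
$Ra\wedge Rb$ and $Ra\vee Rb$ gives $\langle Ra-a,w\rangle\le0$ and
$\langle b-Rb,w\rangle\le0$, and their sum forces $w=0$. Since $R$ also
commutes with adding constants, it is a contraction for the supremum norm.

Put $F_m(x,\cdot):=R[F(x,\cdot)]$. We claim that $F_m(\cdot,s)\in\sK$ for
each $s\in S$. If we first replace $F(x,\cdot)$ by its averages over the
cells of a finite partition of $Y$, then the value at $s$ becomes a short
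function of these averages, and they belong to $\sK$ as functions of $x$.
The claim follows by refining the partition, because $R$ is continuous in
$L^2$ and $L^2$ convergence of short functions on $S$ is uniform.

With $s$ running through a countable dense subset of $S$,
\[
F_m(x,y)=\inf_s\bigl(F_m(x,s)+\|g(y)-s\|_\infty\bigr),
\]
so $F_m\in\sK\boxplus\sK'$. As almost every $F(x,\cdot)$ lies in $\sK'$,
we have $F_m\to F$ in $L^2$. The last assertion follows by induction.
\end{proof}

\begin{definition}
The space $\cX$ has \emph{finite observable diameter} if
\[
\lim_{t\to\infty}\ \sup_{f\in\sL}\
\mu^{\otimes2}\{(x,x'):|f(x)-f(x')|>t\}=0 .
\]
The set of such spaces is denoted by $\hM$.
\end{definition}

Changing one coordinate at a time shows that $\hM$ is closed under
$\boxplus$. Besides $\bM$, it contains for example the abstract Wiener
spaces with their Cameron--Martin distance.

\begin{lemma}\label{L:finite}
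Let $\cX\in\hM$.
\begin{itemize}
\item[a)] Let $u$ be a measurable map from $X$ to a Polish space. Suppose
that $u(\xi)=u(\xi')$ almost surely for every admissible pair with
$r_\sL(\xi,\xi')<\infty$. Then $u$ is almost everywhere constant.
\item[b)] For each $c$ there is a finite $C$ with the following property.
If an observable is a sum of independent random variables bounded by $c$,
or the compensated Poisson integral of a function bounded by $c$, then its
variance is at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{L:duality}, every multiple of the indicator of a set
$\{u\in U\}$ is an observable. Hence the set has measure $0$ or $1$.

(b) A sequence of such observables with variances tending to infinity is
asymptotically normal after standardization. This is incompatible with a
finite observable diameter.
\end{proof}

\section{Common refinements}\label{S:refinement}

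For a sub-$\sigma$-field $A$ of $\cX$, let $E_A$ be the conditional
expectation, $\sL(A)$ the class of $A$-measurable observables, and $r_A$
the distance of this class. We write $\cX=A\boxplus A'$, and call $A$ a
\emph{factor} with complement $A'$, if $A$ and $A'$ are independent and
$\sL=\sL(A)\boxplus\sL(A')$. We then regard $X$ as the product of two
probability spaces and each factor as a space in its own right. Factors of
a space in $\hM$ are in $\hM$.

By Lemma~\ref{L:sections}, two independent $\sigma$-fields $A,A'$ that
generate everything form a decomposition precisely when
\begin{itemize}
\item[(i)] almost all sections of each observable are observables, and
\item[(ii)] $f+g\in\sL$ whenever $f\in\sL(A)$ and $g\in\sL(A')$.
\end{itemize}
We abbreviate $A\cap B$ to $AB$.

\begin{proposition}\label{P:refinement}
If $\cX\in\hM$ and $\cX=A\boxplus A'=B\boxplus B'$, then
$A=AB\boxplus AB'$ and $A'=A'B\boxplus A'B'$.
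\end{proposition}

\begin{proof}
Write points as $(a,a')$ with respect to the first decomposition, and put
$r:=r_\sL$. Let $(h_j)$ be dense in $\sL(B)$. Let $\sK_{AB}$ be the
smallest class on $A$ that contains almost every section $h_j(\cdot,a')$
of every $h_j$. It is generated by the supports of the laws of these
sections. Call its distance $r_{AB}$, and define the other three classes
and distances in the same way. By Lemma~\ref{L:sections},
$\sL(B)\subseteq\sK_{AB}\boxplus\sK_{A'B}$. Hence, on admissible pairs,
\begin{equation}\label{E:upper}
r_B\le r_{AB}+r_{A'B},\qquad r_{B'}\le r_{AB'}+r_{A'B'}.
\end{equation}

Let $(\alpha_0,\alpha_1)$ be an admissible pair in $A$ at finite distance.
Take an independent admissible pair $(\alpha_0',\alpha_1')$ in $A'$ at
finite distance. The four corners $x_{ij}:=(\alpha_i,\alpha'_j)$ have
absolutely continuous laws. The $r$-length of either diagonal of this
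rectangle is the sum of the lengths of any two adjacent sides that join
its ends. Now $r=r_B+r_{B'}$, and both summands obey the triangle
inequality, so the same identities hold for $r_B$. Put
$p_j:=r_B(x_{0j},x_{1j})$ and $q_i:=r_B(x_{i0},x_{i1})$. The two diagonals
give
\[
p_0+q_1=q_0+p_1,\qquad p_0+q_0=q_1+p_1,
\]
and so $p_0=p_1$.

Apply Lemma~\ref{L:finite}(a) to the map that sends $a'$ to the random
variable $r_B((\alpha_0,a'),(\alpha_1,a'))$. It shows that this map is
almost everywhere equal to a single random variable $\rho_B$. The
functions $g$ on $A$ with $|g(\alpha_0)-g(\alpha_1)|\le\rho_B$ form a
class that contains almost every $h_j(\cdot,a')$. Therefore
$r_{AB}(\alpha_0,\alpha_1)\le\rho_B$. The same argument applies to $B'$,
and $\rho_B+\rho_{B'}=r_A(\alpha_0,\alpha_1)$. It also applies with $A'$
in place of $A$. Thus, on admissible pairs at finite distance,
\begin{equation}\label{E:lower}
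r_{AB}+r_{AB'}\le r_A,\qquad r_{A'B}+r_{A'B'}\le r_{A'}.
\end{equation}
Since $r_A+r_{A'}=r_B+r_{B'}$, all the inequalities in \eqref{E:upper}
and \eqref{E:lower} are equalities on such pairs.

In particular, each $g\in\sK_{AB}$ takes the same value at the two points
of an admissible pair that is at finite distance and has $r_B=0$. Write
$g=g(b,b')$ with respect to the second decomposition. Consider pairs
$(\beta,\beta'_0)$, $(\beta,\beta'_1)$ in which $\beta$ is independent of
$(\beta'_0,\beta'_1)$ and has the law of the coordinate $b$.
Lemma~\ref{L:finite}(a), applied to $b'\mapsto g(\cdot,b')$, shows that
$g$ is $B$-measurable. So the members of $\sK_{AB}$ are $AB$-measurable,
and likewise those of $\sK_{A'B}$ are $A'B$-measurable. It follows that
$B=AB\vee A'B$.

By symmetry, each of $A,A',B,B'$ is generated by two of the four
intersections, and the four are independent. Conditions (i) and (ii) for
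the pair $AB,AB'$ in $A$ are now special cases of the same conditions for
the pair $B,B'$ in $\cX$. The argument for $A'$ is identical.
\end{proof}

\begin{corollary}\label{C:boolean}
The factors of $\cX\in\hM$ form a Boolean algebra under $\cap$ and $\vee$,
and their conditional expectations commute.
\end{corollary}

\begin{proof}
Taking $B=A$ shows that complements are unique. By induction, any finitely
many factors are joins of terms of a single finite decomposition.
\end{proof}

\section{Additive functions}\label{S:additive}

Fix $\cX\in\hM$ and a sequence $\cD_0,\cD_1,\dots$ of successively finer
finite decompositions of $\cX$. Call a centered $f\in L^2$ \emph{additive}
if $f=\sum_{A\in\cD_n}E_Af$ for every $n$. Let $\cH_1$ be the space of
additive functions, $P$ the orthogonal projection onto it, and
\[
\sA:=\sL\cap\cH_1 .
\]
Let $\cH_0$ be the constants. Let $\cH_d$ be the closed span of the
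products of $d$ additive functions that are measurable with respect to
distinct terms of some $\cD_n$.

\begin{lemma}\label{L:chaos}
\begin{itemize}
\item[a)] We have $L^2=\bigoplus_{d\ge0}\cH_d$. The components $F_d$ of a
bounded observable $F$ satisfy
\[
\sum_d d\,\|F_d\|^2=\sup_n\sum_{A\in\cD_n}\|F-E_{A'}F\|^2<\infty .
\]
\item[b)] The projection $P$ maps square integrable observables into
$\sA$. The set $\sA$ is total in $\cH_1$ and generates the
$\sigma$-field.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The operator $\Lambda_n:=\sum_{A\in\cD_n}(1-E_{A'})$ counts the
factors involved in a term of the Hoeffding decomposition for $\cD_n$.
These operators commute, increase with $n$, and have integer spectrum. The
subspace on which $\Lambda_k=d$ for all $k\ge n$ is the sum, over sets of
$d$ terms $A$ of $\cD_n$, of the tensor products of the spaces
$\cH_1\cap L^2(A)$. Hence $\cH_d$ is the spectral subspace on which
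$\lim_n\Lambda_n=d$.

Let $F$ be a bounded observable. For almost every point, the sections of
$F$ through that point in the directions $A\in\cD_n$ are independent
bounded observables, and their sum is an observable. By
Lemma~\ref{L:finite}(b), $\langle\Lambda_nF,F\rangle$ is bounded in $n$.
So $F$ has no component on which $\lim_n\Lambda_n=\infty$, and the
displayed formula holds. The multiples of bounded observables form an
algebra that generates the $\sigma$-field, so they are dense in $L^2$.

(b) We have $PF=\lim_n\sum_{A\in\cD_n}E_A(F-\bE F)$. If $F$ is an
observable, then so is each of these sums. The remaining claims follow
from the density just noted and from (a).
\end{proof}

\begin{proposition}\label{P:algebra}
The join of countably many disjoint factors of $\cX\in\hM$ is a factor,
and it is their $\boxplus$-product. The algebra of factors carries a
finite, countably additive measure $\mathsf m$ that vanishes only at the
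trivial factor. Every nontrivial factor supports a nonzero $L^2$ function
that is additive for all decompositions of $\cX$.
\end{proposition}

\begin{proof}
As $L^2$ is separable, we can choose $(\cD_n)$ so that the pairs
$(E_A,E_{A'})$, with $A$ a join of terms of some $\cD_n$, are strongly
dense among all such pairs. Then $f=E_Af+E_{A'}f$ for every $f\in\cH_1$
and every factor $A$, and each $E_A$ preserves $\cH_1$. If $E_A$ vanishes
on $\cH_1$, then $A'$ is the whole $\sigma$-field by
Lemma~\ref{L:chaos}, and $A$ is trivial. This proves the last claim. It
also shows that $\mathsf m(A):=\sum_j2^{-j}\|E_Ae_j\|^2$, where $(e_j)$ is
an orthonormal basis of $\cH_1$, is a strictly positive, finitely additive
measure.

Let $A_k$ be increasing factors, and put $A:=\bigvee_kA_k$ and
$A^*:=\bigcap_kA_k'$. These $\sigma$-fields are independent. Martingale
convergence gives $f=E_Af+E_{A^*}f$ for $f\in\cH_1$, so together they
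generate everything. If $f\in\sL(A)$ and $g\in\sL(A^*)$ are bounded, then
$f+g=\lim_k(E_{A_k}f+g)\in\sL$. This gives condition (ii).

For condition (i), let $F$ be a bounded observable and $\theta$ a bounded
probability density. If $\theta$ is $A^*$-measurable, then
$E_{A_k}[\theta F]$ is an average of sections of $F$, so its limit
$E_A[\theta F]$ is an observable. If $\theta$ is $A_k$-measurable, then
$E_{A^*}[\theta F]=\lim_lE_{A_l'}[\theta F]$ is an observable for the same
reason. This extends to $A$-measurable $\theta$ by approximation. Taking
normalized indicators of the cells of finer and finer partitions for
$\theta$ gives (i).

Thus $A$ is a factor. Martingale convergence shows that
$\sL(A)=[\,\bigcup_k\sL(A_k)]$ and that $\mathsf m(A_k)\to\mathsf m(A)$.
\end{proof}

\section{Wiener and Poisson spaces}\label{S:continuous}

In this section a \emph{process} is an $\bR^\bN$-valued process
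$(Z_t)_{0\le t\le1}$ that starts at $0$, has independent increments, and
is continuous in probability.

\begin{definition}
The \emph{path space} $\Path(Z)$ is the probability space of $Z$ with the
class generated by the sums
\begin{equation}\label{E:sums}
\sum_{i=1}^k\pm\bigl(Z^{j_i}_{t_i}-Z^{j_i}_{t_{i-1}}\bigr),
\qquad 0=t_0<\dots<t_k=1,\quad j_1,\dots,j_k\in\bN .
\end{equation}
It is a \emph{Wiener space} if $Z$ has continuous paths, and a
\emph{Poisson space} if $Z$ has no Gaussian component.
\end{definition}

Dyadic $t_i$ suffice in \eqref{E:sums}. The distance between two paths is
the total variation of their difference for the supremum norm. Cutting the
time interval into pieces decomposes $\Path(Z)$.

We recall some standard facts; see \cite[Theorem~15.4]{Kal}, \cite{Ito},
\cite[Chapter~1]{Nua} and \cite[Chapter~18]{LP}. By the L\'evy--It\^o
theorem, applied to finitely many coordinates at a time, $Z$ generates the
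same $\sigma$-field as two independent objects. One is its centered
Gaussian part $W$. The other is the Poisson random measure $\eta$ of its
jumps $(t,z)$, whose $\sigma$-finite intensity $\nu$ charges no fixed
time. Let $H$ be the closed linear span of the $W^j_t$ and put
$\tilde\eta:=\eta-\nu$.

The space $L^2$ is the orthogonal sum of It\^o's chaoses. The first
consists of the functions $u+\tilde\eta(\phi)$ with $u\in H$ and
$\phi\in L^2(\nu)$. The $d$-th is spanned by products of $d$ such
functions that live on disjoint dyadic intervals. So the chaoses are the
spaces $\cH_d$ associated with the dyadic partitions of time.

If $\sum_dd\|F_d\|^2<\infty$, we say that $F$ is \emph{differentiable}.
Its derivative $\nabla F$ is the $\cH_1$-valued random variable whose two
components are the Malliavin derivative with respect to $W$ and the
difference $D_sF:=F(\eta+\delta_s)-F(\eta)$. A function in $L^2$ is
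differentiable if and only if both components exist and are square
integrable. In that case $\bE\nabla F=PF$ and
$\Var F\le\bE\|\nabla F\|^2$.

\begin{lemma}\label{L:path}
Let $\sigma^2$ be the supremum of the variances of the sums
\eqref{E:sums} formed with $W$ in place of $Z$. Then $\Path(Z)\in\hM$
provided that
\begin{equation}\label{E:levy}
\sigma^2<\infty,\qquad \nu\{\|z\|_\infty=\infty\}=0,\qquad
\int(\|z\|_\infty^2\wedge1)\,d\nu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
A short function of finitely many sums \eqref{E:sums} has a Malliavin
derivative of norm at most $\sigma$, and adding a jump $z$ changes it by
at most $\|z\|_\infty$. Conditionally on there being no jump larger than
$R$, its variance is therefore at most
$\sigma^2+\int_{\|z\|_\infty\le R}\|z\|_\infty^2\,d\nu$. The probability
of the conditioning event tends to $1$ as $R\to\infty$.
\end{proof}

\begin{definition}
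A \emph{continuous factorization} of $\cX\in\hM$ assigns a factor $A_I$ to
each dyadic interval $I\subseteq(0,1]$. We require that $A_{(0,1]}=\cX$,
that $A_I$ is the product of the factors assigned to the two halves of
$I$, and that
\begin{equation}\label{E:diffuse}
\lim_{n\to\infty}\ \max_{|I|=2^{-n}}\|E_IF\|=0
\quad\text{for all centered }F\in L^2 .
\end{equation}
Here $E_I:=E_{A_I}$. We also write $E_I':=E_{A_I'}$.
\end{definition}

Fix a continuous factorization for the rest of this section, and use the
notation of Section~\ref{S:additive} with $\cD_n=\{A_I:|I|=2^{-n}\}$. The
set $\sA$ is closed, convex and symmetric. It contains
$\sum_{|I|=2^{-n}}E_If_I$ whenever all the $f_I$ are in $\sA$.

Choose a dense sequence $(g^j)$ in $\sA$. For dyadic $t$, let $Z^j_t$ be
the sum of the $E_Ig^j$ over a partition of $(0,t]$ into dyadic intervals.
By \eqref{E:diffuse}, $Z$ extends to a process. By Lemma~\ref{L:chaos} it
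generates the $\sigma$-field, and hence its increments within $I$ generate
$A_I$. The facts recalled above therefore apply to $\cX$, and bounded
observables are differentiable. The sums \eqref{E:sums} belong to $\sA$
and include the $g^j$, so the class of $\Path(Z)$ is $[\sA]$. We will show
that $[\sA]=\sL$.

\begin{lemma}\label{L:derivative}
If $F$ is a differentiable observable, then $\nabla F\in\sA$ almost
surely.
\end{lemma}

\begin{proof}
The operator $Q_n:=\sum_{|I|=2^{-n}}E_I'\otimes E_I$ is an orthogonal
projection on $L^2\otimes\cH_1$. If $G$ is a bounded observable and
$h\in\cH_1$, then
\[
\|(1-Q_n)(G\otimes h)\|^2=\sum_I\|G-E_I'G\|^2\,\|E_Ih\|^2\to0
\]
by Lemma~\ref{L:chaos}(a) and \eqref{E:diffuse}. Hence
$Q_n\nabla F\to\nabla F$.

The term of $Q_n\nabla F$ indexed by $I$ is the mean derivative of the
section of $F$ in the direction $A_I$. This is the image of that section
under $P$. By Lemma~\ref{L:chaos}(b) it is almost surely an
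$A_I$-measurable member of $\sA$. So $Q_n\nabla F\in\sA$ almost surely,
and $\sA$ is closed.
\end{proof}

Put $\sG:=\sA\cap H$ and
$\sJ:=\{\phi\in L^2(\nu):\tilde\eta(\phi)\in\sA\}$.

\begin{lemma}\label{L:split}
We have $\sA=\sG+\tilde\eta(\sJ)$. If $\phi_1,\dots,\phi_m\in\sJ$ and
$\psi$ is short with $\psi(0)=0$, then $\psi(\phi_1,\dots,\phi_m)\in\sJ$.
\end{lemma}

\begin{proof}
Let $f_k=u_k+\tilde\eta(\phi_k)\in\sA$ for $1\le k\le m$, and write $f$
and $\phi$ for the corresponding vectors. Let $\psi$ be short and $C^1$,
with $\psi(0)=0$. Choose $y_0$ in the support of the law of $f$. The
observable $\psi(f-y_0)$ has derivative $\Theta(f-y_0)$, where
\[
\Theta(y):=\sum_k\partial_k\psi(y)\,u_k
+\tilde\eta\bigl(\psi(y+\phi)-\psi(y)\bigr).
\]
The map $\Theta:\bR^m\to\cH_1$ is continuous by dominated convergence.
Lemma~\ref{L:derivative} therefore gives
\begin{equation}\label{E:theta}
\Theta(0)=\sum_k\partial_k\psi(0)\,u_k+\tilde\eta(\psi(\phi))\in\sA .
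\end{equation}
Taking all $u_k=0$ and approximating by $C^1$ functions proves the second
claim.

Now let $m=2$, and let $\psi$ be a slight symmetric mollification of the
median of $y_2-\delta$, $y_1$ and $y_2+\delta$. Then $\psi(y)=y_1$ near
the origin and $|\psi(y)-y_2|\le\delta$ everywhere. Letting $\delta\to0$
in \eqref{E:theta} gives $u_1+\tilde\eta(\phi_2)\in\sA$. Since $0\in\sA$,
the first claim follows.
\end{proof}

Let $\varrho_c$ be the $\nu$-essential supremum of
$\{|\phi|\wedge c:\phi\in\sJ\}$. It is an increasing limit of members of
$\sJ$ whose norms are bounded, by Lemma~\ref{L:finite}(b). Hence
$\varrho_c\in\sJ$. Moreover $\varrho_c>0$ almost everywhere, because $\sJ$
is total in $L^2(\nu)$.

\begin{lemma}\label{L:poisson}
If $F$ is a bounded function of $\eta$ and $DF\in\sJ$ almost surely, then
$F\in[\tilde\eta(\sJ)]$.
\end{lemma}

\begin{proof}
We first remove the small jumps by thinning. Take $c>2\|F\|_\infty$ and
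$\varrho:=\varrho_c$, so that $|DF|\le\varrho$. For $0<\epsilon<1$ put
\[
\pi(t):=\bigl(0\vee(1+\epsilon\log(t/\epsilon))\bigr)\wedge1,
\qquad p:=\pi(\varrho).
\]
The set $S_0:=\{p>0\}$ has finite $\nu$-measure. Since
$t\pi'(t)\le\epsilon$, the map $(a,t)\mapsto a\pi(t)$ is
$(1+\epsilon)$-Lipschitz on the convex set $\{|a|\le t\}$. By
Lemma~\ref{L:split}, $p\phi\in(1+\epsilon)\sJ$ whenever $\phi\in\sJ$ and
$|\phi|\le\varrho$.

Form $\eta^*$ by retaining each point $s$ of $\eta$ independently with
probability $p(s)$ and adding an independent Poisson random measure with
intensity $(1-p)\nu$. Put $TF:=\bE[F(\eta^*)\mid\eta]$. The Markov
operator $T$ multiplies the kernel in the $d$-th chaos by $p^{\otimes d}$,
as one checks on exponential functionals. So $TF\to F$ in $L^2$ as
$\epsilon\to0$, and
\[
D(TF)=p\,T(DF)\in(1+\epsilon)\sJ
\]
by convexity. Replacing $F$ by $TF/(1+\epsilon)$, we may assume that $F$
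depends only on the points in $S_0$ and that $DF$ lies in
$\sJ_0:=\{\phi\in\sJ:\phi=0\text{ off }S_0\}$.

Let $G_n$ be the event that $\eta$ has at most one point in $S_0$ during
each dyadic interval $I$ of length $2^{-n}$. Its probability tends to $1$.
Conditionally on $G_n$, the configuration in $S_0$ is a family of
independent variables $y_I$, each of which is either a point of $S_0$ or a
symbol $o$ meaning that there is no point. Give the $I$-th coordinate the
class $\sK_I$ generated by the functions $\phi(y_I)$, where
$\phi\in\sJ_0$ and $\phi(o):=0$.

The section of $F$ in this coordinate is $y\mapsto F(\omega)+D_yF(\omega)$,
where $\omega$ consists of the points in the other intervals. The law of
$\omega$ is absolutely continuous with respect to that of $\eta|_{S_0}$,
so almost every section is in $\sK_I$. By Lemma~\ref{L:sections}, on $G_n$
the function $F$ is a limit in probability of short functions of sums
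$\sum_I\phi_I(y_I)$ with $\phi_I\in\sJ_0$. Such a sum equals $\eta(\phi)$
on $G_n$, where $\phi\in\sJ_0$ agrees with $\phi_I$ during $I$. Since
$\eta(\phi)$ differs from $\tilde\eta(\phi)$ by a constant, letting
$n\to\infty$ completes the proof.
\end{proof}

\begin{theorem}\label{T:continuous}
If $\cX\in\hM$ has a continuous factorization, then $\sL=[\sA]$ and
\[
\cX=\Path(Z)=\Path(W)\boxplus\Path(Z-W).
\]
The two factors are a Wiener space and a Poisson space, and $Z$ satisfies
\eqref{E:levy}.
\end{theorem}

\begin{proof}
Let $F=F(W,\eta)$ be a bounded observable. By
Lemmas~\ref{L:derivative} and~\ref{L:split}, the two components of
$\nabla F$ lie in $\sG$ and $\sJ$ almost surely. Almost every section
$F(\cdot,\eta)$ belongs to $[\sG]$ by Corollary~\ref{C:gaussian} below.
Almost every section $F(W,\cdot)$ belongs to $[\tilde\eta(\sJ)]$ by
Lemma~\ref{L:poisson}. Lemmas~\ref{L:sections} and~\ref{L:split} now give
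\[
\sL\subseteq[\sG]\boxplus[\tilde\eta(\sJ)]=[\sA]\subseteq\sL .
\]
The Gaussian parts of the $g^j$ are dense in $\sG$ and their jump parts
are dense in $\tilde\eta(\sJ)$. So these two classes are those of
$\Path(W)$ and $\Path(Z-W)$.

It remains to check \eqref{E:levy}. The Gaussian observables in $\sG$ have
bounded variances because $\cX\in\hM$. Next,
$\|z\|_\infty\wedge c=\varrho_c\in L^2(\nu)$. Finally, the observable
$\eta((\varrho_c-1)_+)$ vanishes with a positive probability that does not
depend on $c>1$. It is at least $c-1$ whenever there is a jump with
$\|z\|_\infty=\infty$. Letting $c\to\infty$ shows that there are no such
jumps.
\end{proof}

\section{Arithmetic properties}\label{S:arithmetic}

A nontrivial space in $\hM$ is \emph{irreducible} if it has no factors
other than itself and the trivial one. By
Proposition~\ref{P:refinement} it is then \emph{prime}: if it is a factor
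of a product of two spaces in $\hM$, it is a factor of one of them.

\begin{theorem}\label{T:main}
Every $\cX\in\hM$ has a decomposition \eqref{E:main} in which $(\cY_k)$ is
a finite or countable family of primes, $\cW$ is a Wiener space and $\cN$
is a Poisson space. Any of the three parts may be trivial. The factors are
unique as $\sigma$-fields of $\cX$, apart from the order of the $\cY_k$.
Each prime occurs only finitely many times.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:algebra}, the algebra of factors has at most
countably many atoms $\cY_k$, and their join is a factor equal to their
product. The multiplicities are finite by Lemma~\ref{L:finite}(b).

Let $A_{(0,1]}$ be the complement of this join. It contains no atoms, so
we can split it repeatedly into two factors of equal $\mathsf m$-measure.
This defines $A_I$ for all dyadic $I$. Suppose that \eqref{E:diffuse}
fails for a centered $F$. Then, for some $\epsilon>0$, the intervals with
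$\|E_IF\|\ge\epsilon$ form an infinite subtree of the dyadic tree, and
this subtree has an infinite branch $(I_n)$. By reverse martingale
convergence, $\bigcap_nA_{I_n}$ is nontrivial. But it is a factor of
$\mathsf m$-measure zero, which is impossible. So we have a continuous
factorization, and Theorem~\ref{T:continuous} gives existence.

For uniqueness, note first that a path space in $\hM$ has no irreducible
factor. Such a factor would be measurable with respect to the increments
within $I_n$, for a nested sequence of dyadic intervals. It would then be
independent of the increments outside every $I_n$, and these generate the
$\sigma$-field by continuity in probability. Hence in any decomposition
\eqref{E:main} the $\cY_k$ are exactly the atoms, and $\cW\boxplus\cN$ is
determined.

Suppose that $\cW\boxplus\cN=\cW_1\boxplus\cN_1$, with factors of the
stated kinds. If $\cW\cap\cN_1$ were nontrivial,
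Proposition~\ref{P:algebra} would give a nonzero function on it that is
additive for all decompositions. This function would lie in the first
chaos of both processes. It would thus be both Gaussian and a compensated
Poisson integral, contrary to the uniqueness in the L\'evy--Khintchine
formula. In the same way $\cN\cap\cW_1$ is trivial.
Proposition~\ref{P:refinement} now gives $\cW=\cW_1$ and $\cN=\cN_1$.
\end{proof}

\begin{corollary}
The spaces in $\hM$ without prime factors are exactly the path spaces of
processes satisfying \eqref{E:levy}. Every infinitely divisible element of
$\hM$ is the product of a Wiener space and a Poisson space.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{L:path},
Theorem~\ref{T:continuous} and the preceding proof. In an infinitely
divisible space the multiplicity of each prime is finite and divisible by
every positive integer, so it is zero.
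\end{proof}

The semicharacters that give cancellation in \cite{EM} are functions of
the distances between independent points, and here these distances may all
be infinite. We use instead an exhaustion argument of the kind found in
Tarski's theory of cardinal algebras \cite{Tarski}.

\begin{theorem}
Let $\cX,\cY,\cZ\in\hM$ and $n\ge1$.
\begin{itemize}
\item[a)] If $\cX\boxplus\cZ=\cY\boxplus\cZ$, then $\cX=\cY$.
\item[b)] If $\cX^{\boxplus n}=\cY^{\boxplus n}$, then $\cX=\cY$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a maximal family of pairs $(A_k,B_k)$ of isomorphic nontrivial
factors of $\cX$ and $\cY$, with the $A_k$ disjoint and the $B_k$
disjoint. By Proposition~\ref{P:algebra} the family is countable, and
$\cX=\cX_0\boxplus\cX_1$ and $\cY=\cX_0\boxplus\cY_1$ with
$\cX_0=\bigboxplus_kA_k$. No nontrivial factor of $\cX_1$ is isomorphic to
a factor of $\cY_1$. By Proposition~\ref{P:refinement}, the same is true
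of any powers of $\cX_1$ and $\cY_1$.

(a) Put $\cZ_0:=\cX_0\boxplus\cZ$. Then
$\cX_1\boxplus\cZ_0=\cY_1\boxplus\cZ_0$, and by iteration
$\cX_1^{\boxplus k}\boxplus\cZ_0=\cY_1^{\boxplus k}\boxplus\cZ_0$ for all
$k$. A common refinement shows that $\cX_1^{\boxplus k}$ is a factor of
$\cZ_0$ for every $k$. So $\cX_1$ is trivial by
Lemma~\ref{L:finite}(b), and likewise $\cY_1$ is trivial.

(b) Part (a) gives $\cX_1^{\boxplus n}=\cY_1^{\boxplus n}$, so both are
trivial.
\end{proof}

\begin{remark}
If $\cX\in\bM$, then its factors are in $\bM$, since their distances are
dominated by that of $\cX$. Also $\cW$ and $\cN$ are trivial. Otherwise,
take a nonzero $f\in\sA$ for a continuous factorization. By
\eqref{E:diffuse}, a random choice of signs gives observables
$f_n=\sum_{|I|=2^{-n}}\pm E_If$ that tend weakly to zero in $L^2$. The
centered short functions on an element of $\bM$ that are bounded in $L^2$
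are precompact in probability, so $f_n\to0$ in probability. However, the
law of $f_n(x)-f_n(x')$ under $\mu^{\otimes2}$ is nondegenerate and does
not depend on $n$. Thus Theorem~\ref{T:main} contains the factorization
theorem of \cite{EM}.
\end{remark}

\begin{example}
Let $a\cX$ denote $\cX$ with its observables multiplied by $a>0$. For
$0<\alpha\le2$, let $\cX$ be the path space of a real symmetric
$\alpha$-stable L\'evy process. Then $\cX\in\hM$ by Lemma~\ref{L:path},
and
\[
a^{1/\alpha}\cX\boxplus b^{1/\alpha}\cX=(a+b)^{1/\alpha}\cX,
\qquad a,b>0 .
\]
By Lemma~\ref{L:finite}(b), no nontrivial space in $\hM$ satisfies this
identity with $\alpha>2$. By contrast, it is shown in \cite{EM} that $\bM$
contains no nontrivial solution for any $\alpha$, and that even its stable
\emph{random} elements have index less than $1$.
\end{example}

\begin{remark}
The hypothesis on the observable diameter cannot simply be dropped.
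Suppose that every measurable function is an observable. For two
independent uniform signs $x,y$, the decompositions $(x,y)$ and $(x,xy)$
then have no common refinement. Moreover, every continuous product of
probability spaces becomes a $\boxplus$-product, including the black
noises of \cite{Tsi04}, which have no nonzero additive functions.
\end{remark}

\section{Convolution semigroups of pyramids}\label{S:pyramids}

A space in $\bM$ \emph{dominates} its images under short measure
preserving maps. A \emph{pyramid} is a nonempty subset of $\bM$ that is
closed in the Gromov--Prohorov metric, contains every space dominated by
one of its members, and contains a space dominating any two of its
members. The pyramids form Gromov's compactification of $\bM$ for the
concentration topology.

We use the following facts from \cite[Chapters~6 and~7]{Shi}. A
\emph{measurement} of a pyramid $\cP$ is a probability measure on some
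$\bR^m$ that, with the supremum norm on its support, defines a member of
$\cP$. The measurements determine $\cP$. They are closed under weak limits
and short images, and any two are short images of a third. A sequence of
spaces that increases for domination generates a pyramid, whose
measurements are the weak limits of short images of their measures. Every
pyramid arises in this way.

Consequently, an extended space $\cX$ defines a pyramid $\cP(\cX)$, whose
measurements are the weak limits of joint laws of observables; compare
\cite{GSV}. Let $\cP\boxplus\cQ$ be the smallest pyramid containing the
products of members of $\cP$ and $\cQ$. Its measurements are the weak
limits of short images of $\lambda\otimes\lambda'$, where $\lambda$ and
$\lambda'$ are measurements of $\cP$ and $\cQ$. Here and below, products
of the spaces $\bR^m$ carry the sum of the supremum norms. In particular,
$\cP(\cX\boxplus\cY)=\cP(\cX)\boxplus\cP(\cY)$. A pyramid has finite
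observable diameter if its measurements on $\bR$ are tight up to
translation.

\begin{theorem}\label{T:pyramids}
Let $(\cP_t)$ be pyramids of finite observable diameter, indexed by the
positive dyadic rationals. The following are equivalent.
\begin{itemize}
\item[a)] $\cP_{s+t}=\cP_s\boxplus\cP_t$ for all $s$ and $t$.
\item[b)] There is a L\'evy process $Y$ in $\bR^\bN$ such that, for every
$t$, $\cP_t$ is the pyramid of the path space of $(Y_s)_{0\le s\le t}$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). It is enough to prove (b) for
$t=2^{-k}$, $k\ge0$.

We begin by realizing the semigroup as a continuous factorization. Choose
measurements $\kappa_n$ of $\cP_{2^{-k(n)}}$, with $k(n)\le n$, such that
every measurement of $\cP_{2^{-k}}$ is a limit point of those $\kappa_n$
for which $k(n)=k$. Starting from any measurement $\lambda'_0$ of $\cP_1$,
use (a) to choose inductively measurements $\lambda'_n$ of $\cP_{2^{-n}}$
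and short maps $\phi_n$ with two properties, stated for the Prohorov
distance:
\begin{itemize}
\item the image of $\lambda'_{n+1}\otimes\lambda'_{n+1}$ under $\phi_n$ is
within $4^{-n}$ of $\lambda'_n$;
\item some short image of the $2^{n+1-k(n)}$-th power of $\lambda'_{n+1}$
is within $4^{-n}$ of $\kappa_n$.
\end{itemize}
For $N\ge n$, push the $2^{N-n}$-th power of $\lambda'_N$ down to level
$n$ using $\phi_{N-1},\dots,\phi_n$. The Prohorov distance is subadditive
under products and is not increased by short maps. So consecutive terms of
this sequence are within $2^{N-n}4^{-N}$ of each other. The limit
$\lambda_n$ is a measurement of $\cP_{2^{-n}}$ within $2\cdot4^{-n}$ of
$\lambda'_n$, and $\phi_n$ maps $\lambda_{n+1}\otimes\lambda_{n+1}$
exactly to $\lambda_n$. The second property holds for $\lambda_{n+1}$ with
an error of at most $4^{-n}+2^{-n}$.

Kolmogorov's extension theorem gives random vectors $\xi_I$, indexed by
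the dyadic intervals. Those with $|I|=2^{-n}$ are independent with law
$\lambda_n$, and each is the image under $\phi_n$ of the two vectors
attached to the halves of $I$. Let $A_I$ be the extended space whose class
is generated by the short functions of the families
$(\xi_J)_{J\subseteq I,\,|J|=2^{-n}}$, as $n$ varies. Then $A_I$ is the
product of the spaces attached to the halves of $I$, and
$\cP(A_I)=\cP_{|I|}$ by the choice of the $\kappa_n$. In particular,
$\cX:=A_{(0,1]}$ is in $\hM$.

Translations give isomorphisms between the $A_I$ of a given length, and
they respect subintervals. If $F$ is a bounded observable, copying $E_IF$
to all $2^n$ intervals of the same length and using
Lemma~\ref{L:finite}(b) gives $\Var(E_IF)\le C2^{-n}$. By density,
\eqref{E:diffuse} holds. So Theorem~\ref{T:continuous} applies to $\cX$
and to each $A_I$. Let $(g^j)$ be dense in $\sA$. The law of
$(g^j)_{j\in\bN}$ is infinitely divisible. Let $Y$ be the L\'evy process
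that has this law at time $1$.

Fix $t=2^{-k}$ and $m$, and put $g:=(g^1,\dots,g^m)$. We claim that the
law of $(Y^1_t,\dots,Y^m_t)$ is a measurement of $\cP_t$. Let $\chi_I$ be
the logarithm of the characteristic function of the centered, infinitely
divisible vector $E_Ig$. Then
$|\chi_I(\theta)|\le\frac12\bE\langle\theta,E_Ig\rangle^2$. For $n\ge k$,
divide the intervals of length $2^{-n}$ into groups of $2^k$, and choose
one interval uniformly and independently from each group. For every
choice, the law of the sum of the chosen $E_Ig$ is a measurement of
$\cP_t$, with second moments bounded by those of $g$. The sum of the
chosen $\chi_I(\theta)$ has mean $t\chi_{(0,1]}(\theta)$, and its variance
is at most $\sum_I|\chi_I(\theta)|^2$, which tends to $0$ by
\eqref{E:diffuse}. So there are choices for which these sums converge on a
countable dense set of $\theta$, and the claim follows by tightness.
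Applying the claim to subintervals and using (a), we see that the pyramid
of the path space of $(Y_s)_{s\le t}$ is contained in $\cP_t$.

Conversely, let $|I|=t$. By Theorem~\ref{T:continuous}, the pyramid
$\cP_t=\cP(A_I)$ is generated by the laws of the vectors $E_Ig$, as $m$
varies. Copy $E_Ig$ to all $2^k$ intervals of length $t$ and add the
copies. The result $h$ has its coordinates in $\sA$, so it is a limit of
vectors $(g^{j_1},\dots,g^{j_m})$. Convolution roots of infinitely
divisible laws are weakly continuous. Hence the law of $E_Ig$, which is
the $2^k$-th root of the law of $h$, is a limit of the laws of
$(Y_t^{j_1},\dots,Y_t^{j_m})$. This proves the reverse inclusion.
\end{proof}

\begin{remark}
Theorem~\ref{T:pyramids} applies to every pyramid of finite observable
diameter that satisfies $\cP\boxplus\cP=2^{1/\alpha}\cP$, since rescaling
supplies the roots. We have not proved that every infinitely divisible
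pyramid belongs to a convolution semigroup. Different extended spaces can
have the same pyramid, and we make no uniqueness claim for factorizations
of pyramids.
\end{remark}

\section{An inequality for Gaussian measure}\label{S:gaussian}

Here $\bR^N$ has the Euclidean norm and the standard Gaussian measure, and
$\|\cdot\|$ is the $L^2$ norm. For $C=\{0\}$ the next result is the
Gaussian Poincar\'e inequality, so its constant is sharp. It can be viewed
as a dimension-free counterpart of M\"uller's truncation theorem
\cite{Mul}. The sign of the trace term in the proof is the mechanism
behind the Bochner inequality on Finsler manifolds \cite{OS}.

\begin{proposition}\label{P:gaussian}
Let $C\subset\bR^N$ be a compact convex set containing $0$, and let
$f\in W^{1,2}$. There is $g\in W^{1,2}$ with $\nabla g\in C$ almost
everywhere and
\[
\|f-g\|\le\|\dist(\nabla f,C)\| .
\]
\end{proposition}

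\begin{proof}
Let $\theta$ be a smooth convex function on $\bR$ that vanishes exactly on
$(-\infty,0]$ and has $\theta''=1$ on $[1,\infty)$. Let $h_C$ be the
support function of $C$, and put
\[
\phi(q):=\int_{S^{N-1}}\theta\bigl(\langle a,q\rangle-h_C(a)\bigr)\,da .
\]
Then $\phi$ is smooth, convex and nonnegative. It has a bounded Hessian,
grows quadratically, and vanishes exactly on $C$. For $\tau>0$ put
$\Phi(q):=\tau\phi(q)+|q|^2/(2\tau)$. Let $g$ minimize
$\frac12\|f-g\|^2+\bE\Phi(\nabla g)$ over $W^{1,2}$, and put
$w:=\nabla\Phi(\nabla g)$. Then
\begin{equation}\label{E:euler}
\bE\langle w,\nabla h\rangle=\bE[(f-g)h],\qquad h\in W^{1,2}.
\end{equation}

We first show that $g\in W^{2,2}$. Let $(P_t)$ be the
Ornstein--Uhlenbeck semigroup and take $h=g-P_tg$. Since
$\nabla P_tg=e^{-t}P_t\nabla g$ and $\phi(0)=0$, convexity gives
\[
\bE\langle\nabla\phi(\nabla g),\nabla h\rangle
\ge\bE\phi(\nabla g)-\bE\phi(\nabla P_tg)\ge0 .
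\]
In terms of the Hermite components $g_d$,
\[
\bE\langle\nabla g,\nabla h\rangle
=\sum_dd(1-e^{-td})\|g_d\|^2\ge\|h\|^2/t .
\]
So \eqref{E:euler} yields $\|h\|/t\le\tau\|f-g\|$. Letting $t\to0$ gives
$\sum_dd^2\|g_d\|^2<\infty$, as required.

It follows that $w\in W^{1,2}$ and $\nabla w=AB$, where
$A:=\nabla^2\Phi(\nabla g)$ is positive definite and $B:=\nabla^2g$ is
symmetric. Hence $\tr(ABAB)=\tr\bigl((A^{1/2}BA^{1/2})^2\bigr)\ge0$. By
\eqref{E:euler}, $f-g$ is the Gaussian divergence of $w$. The standard
formula for the second moment of a divergence
\cite[Proposition~1.3.1]{Nua} gives
\begin{equation}\label{E:bochner}
\|f-g\|^2=\|w\|^2+\bE\tr(ABAB)\ge\|w\|^2 .
\end{equation}

Let $c$ be the point of $C$ nearest to $\nabla f$, and put
$R:=\max_{q\in C}|q|$. By convexity,
\[
\langle w,c-\nabla g\rangle\le\Phi(c)-\Phi(\nabla g)
\le R^2/(2\tau)-\tau\phi(\nabla g).
\]
Take $h=f-g$ in \eqref{E:euler}, write
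$\nabla h=(\nabla f-c)+(c-\nabla g)$, and use \eqref{E:bochner}. We obtain
\[
\|f-g\|^2+\tau\,\bE\phi(\nabla g)
\le\|f-g\|\,\|\dist(\nabla f,C)\|+R^2/(2\tau).
\]
As $\tau\to\infty$, the minimizers therefore stay bounded in $W^{1,2}$ and
$\bE\phi(\nabla g)\to0$. By lower semicontinuity, any weak limit point has
the required properties.
\end{proof}

\begin{corollary}\label{C:gaussian}
Let $H$ be a separable Gaussian Hilbert space and $\sG\subseteq H$. If a
function $F$ of $H$ is Malliavin differentiable in $L^2$ and
$\nabla F\in\sG$ almost surely, then $F\in[\sG]$.
\end{corollary}

\begin{proof}
Given $\epsilon>0$, choose $u_1,\dots,u_m\in\sG$ with
$\bE\min_j\|\nabla F-u_j\|_H^2\le\epsilon^2$. Let $V$ be their span, $P_V$
the orthogonal projection onto $V$, and $C$ the convex hull of
$0,u_1,\dots,u_m$. Put $f:=\bE[F\mid u_1,\dots,u_m]$. The Poincar\'e
inequality in the directions orthogonal to $V$ gives
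$\|F-f\|\le\epsilon$.

Regard $f$ as a function of a standard Gaussian vector in $V$. Its
gradient is the conditional expectation of $P_V\nabla F$, so
$\|\dist(\nabla f,C)\|\le\epsilon$ by Jensen's inequality.
Proposition~\ref{P:gaussian} provides $g$ with $\|F-g\|\le2\epsilon$ and
$\nabla g\in C$. The latter property gives
\[
|g(v)-g(v')|\le\max_j|\langle u_j,v-v'\rangle|,\qquad v,v'\in V .
\]
So $g$ is a short function of $(u_1,\dots,u_m)$ for the supremum norm, and
$g\in[\sG]$.
\end{proof}

\end{document}
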